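\documentclass[12pt]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Quantum rigidity of group duals]{Quantum rigidity of duals of hyperbolic and nilpotent manifold groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be the fundamental group of a closed aspherical manifold, and assume that $\Gamma$ is hyperbolic or has polynomial growth. We compute the quantum isometry group $G^+(\widehat{\Gamma})$ for every finite generating set of $\Gamma$. The answer is $C(G^+(\widehat{\Gamma}))=C(K)\rtimes\Gamma$, where $K$ is the stabilizer of a vertex in the Cayley graph, which is a finite group. The law of the main character is then an average of Kesten measures. This is a noncommutative counterpart of the fact that connected Riemannian manifolds have only classical isometries. It is deduced from a criterion valid for all torsion-free groups: the above formula holds, with $K$ finite, exactly when the irreducible subrepresentations of $\mathbb C\Gamma$ have bounded dimension.
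\end{abstract}

\maketitle

\section*{Introduction}

Quantum isometry groups were defined by Goswami \cite{gos}, in the framework of Woronowicz's compact quantum groups \cite{wor}, and following Wang's work on quantum symmetries \cite{wan}. For classical manifolds the central result is a rigidity theorem. A compact connected Riemannian manifold has only classical isometries \cite{gjo}, and no genuine compact quantum group can even act on it faithfully and smoothly \cite{go2}.

Among the noncommutative manifolds, the most studied from this point of view are the duals $\widehat{\Gamma}$ of finitely generated groups, with the spectral triple given by a word length. Their quantum isometry groups $G^+(\widehat{\Gamma})$ were introduced by Bhowmick and Skalski \cite{bhs}. Banica and Skalski showed that free groups and free powers of cyclic groups produce large quantum groups, of free probabilistic nature \cite{bs1}, \cite{bs2}. In many other examples $G^+(\widehat{\Gamma})$ turned out to be barely larger than $\widehat{\Gamma}$ itself, see \cite{gma}, \cite{man}, \cite{sso}. These computations start from a particular presentation of the group. A general description of the intertwiners, by counting planar graphs in the Cayley graph, was later found by Rollier and Vaes \cite{rva}. It does not say, however, when the resulting quantum group is large.

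We address here the question of whether the rigidity theorem has an analogue for group duals. The example $\widehat{\mathbb Z^n}=\mathbb T^n$ suggests that the role of the closed connected manifolds should be played by the duals of the fundamental groups of closed aspherical manifolds. Some isometries are always present. The quantum group $\widehat{\Gamma}$ acts on itself, and the group $K$ of automorphisms of the Cayley graph which fix $1$ contributes as well. Together they form a bicrossed product in the sense of Kac \cite{kac}, with underlying algebra $C(K)\rtimes\Gamma$. Rigidity should mean that there is nothing else. We prove this for the following two classes of groups.

\medskip

\noindent {\bf Theorem A.} {\em Let $\Gamma$ be the fundamental group of a closed aspherical manifold, and assume that $\Gamma$ is hyperbolic or has polynomial growth. Then, for every finite generating set, $K$ is finite and
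$$C(G^+(\widehat{\Gamma}))=C(K)\rtimes\Gamma.$$
The law of the main character is the average over $k\in K$ of the Kesten measures of the subgraphs fixed by $k$.}

\medskip

This applies to all closed aspherical surfaces, to all closed negatively curved manifolds, and to all finitely generated torsion-free virtually nilpotent groups. The manifold can be merely topological. No presentation of $\Gamma$ enters the proof, which rests on the following general result.

\medskip

\noindent {\bf Theorem B.} {\em For a finitely generated torsion-free group $\Gamma$, with any finite generating set, the following are equivalent:
\begin{enumerate}
\item The irreducible subrepresentations of $G^+(\widehat{\Gamma})$ on $\mathbb C\Gamma$ have bounded dimension.
\item $K$ is finite, and $C(G^+(\widehat{\Gamma}))=C(K)\rtimes\Gamma$.
\end{enumerate}}

\medskip

The classical part of Theorem A, namely the finiteness of $K$, is due to Trofimov for polynomial growth \cite{tro} and to Furman for locally symmetric spaces \cite{fur}. When the boundary of $\Gamma$ is a sphere, it follows from the recent proof of the Hilbert--Smith conjecture \cite{oai}. These results concern actual automorphisms, and do not control the quantum ones. We do not use them.

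The irreducible subrepresentations of $\mathbb C\Gamma$ partition $\Gamma$ into finite sets, which we call classes. For Theorem B we pass to a limit of translates of this partition, and obtain an intertwiner which forces commutation. The search for such an intertwiner is guided by the planar calculus of \cite{mro}, \cite{rva}.

To bound the classes for polynomial growth we combine Kleiner's theorem on harmonic functions \cite{kle} with a moment argument in the style of Kirchheim and Preiss \cite{kpr}. For hyperbolic groups, the classes accumulate on totally disconnected subsets of the boundary, and we must show that these are finite. This is a problem of Hilbert--Smith type, but with no group acting. The idea of attacking such problems with signatures of sheaves comes from \cite{oai}. We give a direct argument adapted to our situation, built on Novikov's codimension one signature \cite{nov} and on Gromov's use of flat bundles over products of surfaces \cite{gr2}.

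Section 1 introduces the classes, and sections 2-3 prove Theorem B. Section 4 treats polynomial growth. Section 5 is purely topological, and is applied to hyperbolic groups in section 6. The law of the main character is computed in section 7, and section 8 discusses the hypotheses and what remains open.

\section{Quantum isometries}

Let $\Gamma$ be an infinite group, with a finite generating set $S=S^{-1}$ not containing $1$. We write $|g|$ for the word length and $B_r=\{g:|g|\leq r\}$. The Cayley graph $X$ has vertex set $\Gamma$ and edges $(g,gs)$, $s\in S$. We let $K$ be the profinite group of automorphisms of $X$ which fix $1$.

We take as a definition the presentation from \cite{bhs}, in the form given in \cite[Theorem 1.5]{bs2}.

\begin{definition}
The quantum group $G=G^+(\widehat{\Gamma})$ is given by the universal $C^*$-algebra $C(G)$ generated by the entries of a matrix $u=(u_{st})_{s,t\in S}$, subject to the following conditions:
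\begin{enumerate}
\item $u$ and $u^t$ are unitaries.
\item $\alpha(t)=\sum_ss\otimes u_{st}$ extends to a unital $*$-morphism $\alpha:\mathbb C\Gamma\to\mathbb C\Gamma\otimes C(G)$, which leaves invariant the span of each sphere $\{g:|g|=r\}$.
\end{enumerate}
\end{definition}

The map $\alpha$ is a trace-preserving coaction. If we write $\alpha(g)=\sum_hh\otimes u_{hg}$, then
\begin{equation}\label{rel}
u_{hg}^*=u_{h^{-1}g^{-1}},\qquad u_{h,gg'}=\sum_{ab=h}u_{ag}u_{bg'}.
\end{equation}
Thus $\mathbb C\Gamma$, with orthonormal basis $\Gamma$, is a unitary representation whose conjugate is unitary too, and the multiplication of $\mathbb C\Gamma$ is an intertwiner.

We have $\widehat{\Gamma}\subset G$, via $u_{hg}\to\delta_{hg}g$. So every representation of $G$ is graded by $\Gamma$, and intertwiners preserve the grading. In particular, each subrepresentation of $\mathbb C\Gamma$ is the span $\mathbb CU$ of a subset $U\subset\Gamma$.

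\begin{definition}
A class is a subset $C\subset\Gamma$ such that $\mathbb CC$ is an irreducible subrepresentation. The class containing $g$ is denoted $[g]$. A class function is a function on $\Gamma$ which is constant on each class.
\end{definition}

The classes form a partition of $\Gamma$, and each of them lies in a sphere. By \eqref{rel}, the inverse of a class is a class. We say that $\Gamma$ has {\em bounded classes} if $\sup_g\#[g]<\infty$. This is condition (1) of Theorem B.

\begin{proposition}\label{schur}
The convolution of two class functions, one of which is finitely supported, is a class function. In particular:
\begin{enumerate}
\item If $C$ is a class and $U$ is a union of classes, then $\#(xC\cap U)$ and $\#(xU\cap C)$ are class functions of $x$.
\item A product of classes is a union of classes, and $\#[gh]\leq\#[g]\cdot\#[h]$.
\end{enumerate}
\end{proposition}

\begin{proof}
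For classes $C,C'$, let $M:\mathbb CC\otimes\mathbb CC'\to\mathbb C\Gamma$ be the multiplication. Then $MM^*$ is the diagonal operator given by the function $1_C*1_{C'}$. It is an intertwiner, so it is scalar on each class. The functions in (1) are $1_U*1_{C^{-1}}$ and $1_C*1_{U^{-1}}$, and (2) follows by looking at supports.
\end{proof}

In other words, the classes span a Schur ring. Let $E$ be the operator on functions on $\Gamma$ which averages over each class. It is the first of a sequence of projections.

\begin{proposition}\label{proj}
There are operators $P_1=E,P_2,P_3,\ldots$ on the functions on $\Gamma$, acting on each class separately, with the following properties:
\begin{enumerate}
\item On each $l^2(C)$ they are increasing orthogonal projections, eventually equal to $1$.
\item The rank of $P_k$ on $l^2(C)$ is bounded independently of $C$.
\item For any classes $C,C'$ and any finite union of classes $U$, they commute with the operator $A:l^2(C')\to l^2(C)$ given by $Af(x)=\sum_{y\in C',\,y^{-1}x\in U}f(y)$.
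\end{enumerate}
\end{proposition}

\begin{proof}
Let $w_1=1,w_2,\ldots$ be the irreducible representations of $G$, and let $v$ be the representation on $\mathbb CC$. The formula $T\to v(T\otimes1)v^*$ makes $End(\mathbb CC)$ a unitary representation, equivalent to $v\otimes\bar v$. Let $P_k$ be the projection onto the sum of its isotypic components of types $w_1,\ldots,w_k$.

The matrix unit $e_{xy}$ has degree $xy^{-1}$. So the part of degree $1$ consists of the diagonal matrices, which we identify with $l^2(C)$, and $P_k$ preserves it. This gives (1), and $P_1=E$ by Schur's lemma. The multiplicity of $w$ in $v\otimes\bar v$ is that of $v$ in $w\otimes v$, hence is at most $\dim w$. This gives (2).

For (3), let $M:\mathbb CC'\otimes\mathbb CU\to\mathbb CC$ be the multiplication, followed by the projection onto $\mathbb CC$. Then $T\to M(T\otimes1)M^*$ is an intertwiner $End(\mathbb CC')\to End(\mathbb CC)$, and its restriction to the diagonal matrices is $A$.
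\end{proof}

\section{Bounded classes}

Our first goal is to show that bounded classes are, somewhere in the group, very widely spread. Call a partition of $\Gamma$ {\em equitable} if, for every class $C$ and every cell $Q$, the number $\#(xC\cap Q)$ depends only on the cell of $x$. The partition into classes is equitable by Proposition \ref{schur}.

\begin{theorem}\label{sep}
If $\Gamma$ is torsion-free and has bounded classes, then for every $r$ there is $g\in\Gamma$ such that the elements $gb$, $b\in B_r$, lie in distinct classes.
\end{theorem}

\begin{proof}
Let $m$ bound the size of the classes. The partitions of $\Gamma$, viewed as subsets of $\Gamma\times\Gamma$, form a compact space, on which $\Gamma$ acts by left translation. Choose a minimal closed invariant set $\mathfrak E$ in the orbit closure of the partition into classes. The members of $\mathfrak E$ are equitable and their cells have at most $m$ elements, because these conditions are closed and invariant. It is enough to prove that all these cells are singletons.

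{\bf Step 1.} The cells of the members of $\mathfrak E$ have uniformly bounded diameter.

Let $Q$ be such a cell, of the largest possible cardinality. The set of members of $\mathfrak E$ having $Q$ as a cell is open, since by maximality it suffices that $Q$ be contained in a cell. By minimality, finitely many translates of this set cover $\mathfrak E$. So there is $R$ such that, for any member of $\mathfrak E$ and any $x\in\Gamma$, the ball $xB_R$ meets a cell $Q'$ which is a translate of $Q$. If $x'$ is in the cell of $x$, then $x'B_R$ meets $Q'$ as well, by equitability. Thus all cells have diameter at most $D=2R+\operatorname{diam}Q$.

{\bf Step 2.} We construct a virtually abelian subgroup whose cosets contain the cells.

Let $\Sigma$ be the union of the classes $[x^{-1}x']$, with $x,x'$ in a common cell of a member of $\mathfrak E$. This set is finite and symmetric. Let $\Lambda$ be the group that it generates. We claim that
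$$\lambda C\subset CB_D\quad\text{for all }\lambda\in\Sigma\text{ and all classes }C.$$
Indeed, if $x,x'$ lie in a common cell, then every cell which meets $x'C$ meets $xC$, so $x'C\subset xCB_D$. This proves the claim for $\lambda=x^{-1}x'$. It extends to the class of $\lambda$, because $\#(\lambda C\cap CB_D)$ is a class function of $\lambda$. By iterating, for each $\lambda\in\Lambda$ there is $D_\lambda$ such that $\lambda g\in[g]B_{D_\lambda}$ for all $g$.

For an ultrafilter $\omega$ on $\Gamma$, consider the subgroup
$$\Lambda_\omega=\{\lambda\in\Lambda:\lim_{g\to\omega}|g^{-1}\lambda g|<\infty\}.$$
Given $\lambda_0,\ldots,\lambda_m\in\Lambda$ and $g\in\Gamma$, two of the elements $\lambda_ig$ are within distance $\max_iD_{\lambda_i}$ of the same point of $[g]$. The same pair $i\neq j$ works for $\omega$-almost all $g$, and then $\lambda_i^{-1}\lambda_j\in\Lambda_\omega$. So $\Lambda_\omega$ has index at most $m$.

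As $\Lambda$ is finitely generated, $\bigcap_\omega\Lambda_\omega$ has finite index in it. The elements of this intersection have finitely many conjugates. A finitely generated group with finite conjugacy classes has a center of finite index, so $\Lambda$ is virtually abelian.

{\bf Step 3.} The cells are singletons.

Being torsion-free, $\Lambda$ acts freely and isometrically on a Euclidean space, by Bieberbach's theorem. Let $p$ minimize the nonnegative quadratic function $\sum_{s\in\Sigma}\|sp-p\|^2$. Since $\Sigma$ is symmetric, the vanishing of the gradient says that $p$ is the average of the points $sp$. Hence the injective map $\xi(\lambda)=\lambda p$ is harmonic for the operator
$$\Pi f(\lambda)=\frac{1}{\#\Sigma}\sum_{s\in\Sigma}f(\lambda s).$$

Fix a member of $\mathfrak E$. The subgroup $\Lambda$ is a union of cells. Let $E'$ be the operator on functions on $\Lambda$ which averages over these cells. Equitability gives $\Pi E'=E'\Pi E'$, and by transposing we get $\Pi E'=E'\Pi$. So $E'\xi-\xi$ is harmonic, and it is bounded by Step 1. Bounded harmonic functions on a virtually abelian group are constant \cite{woe}, and by applying $E'$ we see that the constant is $0$. Thus the injective map $\xi$ is constant on the cell of $1$, and this cell is $\{1\}$. Since $\mathfrak E$ is invariant, the result follows.
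\end{proof}

\section{Crossed products}

The group $\Gamma$ acts on the space $K$ on the right, by $k^g(x)=k(g)^{-1}k(gx)$. Let $C(K)\rtimes\Gamma$ be the full crossed product, with canonical unitaries $\hat g$ satisfying $(\hat gf\hat g^{-1})(k)=f(k^g)$. Let $e_{hg}\in C(K)$ be the indicator function of $\{k:k(g)=h\}$.

\begin{proposition}\label{quot}
We have a surjective morphism $C(G)\to C(K)\rtimes\Gamma$, given by $u_{hg}\to e_{hg}\hat g$.
\end{proposition}

\begin{proof}
The elements $\sum_hh\otimes e_{hg}\hat g$ are unitaries. They are multiplicative in $g$, because $k(gg')=k(g)k^g(g')$. The resulting $*$-morphism preserves the spheres. The matrix $(e_{st}\hat t)$ is unitary, and so is its conjugate, by the first relation in \eqref{rel}. So Definition 1.1 applies. The range contains $\hat g=\sum_he_{hg}\hat g$ and the $e_{hg}$, which generate.
\end{proof}

From now on, $C(G)=C(K)\rtimes\Gamma$ means that this morphism is an isomorphism.

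\begin{lemma}\label{wheel}
If the conclusion of Theorem \ref{sep} holds, then $u_{a\gamma}u_{b\gamma}^*=u_{a\gamma}^*u_{b\gamma}=0$ for all $\gamma$ and all $a\neq b$.
\end{lemma}

\begin{proof}
Put $C=[\gamma]$, choose $g$ for $r=2|\gamma|$, and put $C_1=[g]$, $C_2=[g\gamma]$. For $y\in C_1$ we have
$$\#(yC\cap C_2)=1,\qquad\#(yB_r\cap C_1)=1.$$
Indeed, this holds for $y=g$, and both numbers are class functions of $y$. Let $a(y)$ be the unique $a\in C$ with $ya\in C_2$.

Multiplication followed by projection gives intertwiners
$$M_1:\mathbb CC_1\otimes\mathbb CC\to\mathbb CC_2,\qquad M_2:\mathbb CC_2\otimes\mathbb CC^{-1}\to\mathbb CC_1.$$
The map $N=M_2(M_1\otimes1)$ kills $y\otimes a\otimes b^{-1}$ unless $ya\in C_2$ and $yab^{-1}\in C_1$. By the above this means $a=b=a(y)$, and then the image is $y$. So $N^*N$ is the projection onto the span of the vectors $y\otimes a(y)\otimes a(y)^{-1}$.

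The representation on $\mathbb CC_1$ and its conjugate are unitary, so the partial trace of $N^*N$ over the first leg is again an intertwiner. It is diagonal, and supported on the vectors $a\otimes a^{-1}$. Its entry at such a vector is $\#\{y\in C_1:ya\in C_2\}$, which is a positive constant on $C$ by Proposition \ref{schur}.

Thus the projection onto the span of the $a\otimes a^{-1}$ commutes with the representation on $\mathbb CC\otimes\mathbb CC^{-1}$, whose entries are $u_{ac}u_{bd}^*$. This gives $(\delta_{ab}-\delta_{cd})u_{ac}u_{bd}^*=0$, and in particular the first relation. The second one is the first one for $\gamma^{-1}$.
\end{proof}

We can now prove Theorem B.

\begin{theorem}\label{crit}
A torsion-free group $\Gamma$ has bounded classes if and only if $K$ is finite and $C(G)=C(K)\rtimes\Gamma$. In this case the classes are the orbits of $K$.
\end{theorem}

\begin{proof}
If $C(G)=C(K)\rtimes\Gamma$, then $u_{hg}\neq0$ exactly when $h\in K(g)$. So the classes are the orbits of $K$, and they are bounded if $K$ is finite. Conversely, assume that the classes have at most $m$ elements. Then Theorem \ref{sep} and Lemma \ref{wheel} apply.

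{\bf Step 1.} We write $u_{ag}$ as a projection times a unitary.

From $\sum_bu_{bg}^*u_{bg}=1$ and Lemma \ref{wheel} we get $u_{ag}=u_{ag}u_{ag}^*u_{ag}$. So the elements $p_{ag}=u_{ag}u_{ag}^*$ are projections. They sum up to $1$ over $a$ and over $g$, by unitarity. By composing $\alpha$ with the trivial representation of $\Gamma$, we see that $\tilde g=\sum_au_{ag}$ defines a unitary representation of $\Gamma$. Lemma \ref{wheel} gives $u_{ag}=p_{ag}\tilde g$.

{\bf Step 2.} The projections $p_{ag}$ commute with each other.

Fix $g,g'$, and consider the three finite partitions of unity
$$p_a=p_{ag},\qquad q_b=\tilde gp_{bg'}\tilde g^{-1},\qquad r_h=p_{h,gg'}.$$
By \eqref{rel} we have $r_h=\sum_{ab=h}p_aq_b$. Computing $p_ar_hp_{a'}$ from this formula, and then from its adjoint, we obtain
$$p_aq_{a^{-1}h}p_{a'}=p_aq_{a'^{-1}h}p_{a'}.$$
So the finitely supported function $b\to p_aq_bp_{a'}$ is invariant under left translation by $a'^{-1}a$. For $a\neq a'$ this element has infinite order, and the function vanishes. Hence the $q_b$, and then the $r_h$, commute with the $p_a$. As $g,g'$ are arbitrary, this proves the claim. We also get $q_b=\sum_ap_ar_{ab}$, so the unitaries $\tilde g$ normalize the commutative $C^*$-algebra $\mathcal D$ generated by the $p_{ag}$.

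{\bf Step 3.} We identify $C(G)$.

A character $\varphi$ of $\mathcal D$ is determined by the permutation $k$ of $\Gamma$ given by $\varphi(p_{k(g),g})=1$. This permutation preserves each class. If $k'$ corresponds to $\varphi\circ\operatorname{Ad}\tilde g$, then the formula for $r_h$ gives $k(gg')=k(g)k'(g')$. Taking $g'\in S$ shows that $k\in K$, and then $k'=k^g$.

So the spectrum of $\mathcal D$ embeds equivariantly in $K$. We get a morphism $C(K)\rtimes\Gamma\to C(G)$, with $e_{hg}\to p_{hg}$ and $\hat g\to\tilde g$. It is inverse to the morphism of Proposition \ref{quot}.

{\bf Step 4.} The group $K$ is finite.

Given $r$, let $g$ be as in Theorem \ref{sep}. If $k\in K$ fixes $o=g^{-1}$, then $gk(b)=k^o(gb)$ lies in the class of $gb$, for every $b$. Since $k$ preserves $B_r$, it fixes $B_r$ pointwise. Such elements $k$ form a subgroup of index at most $m$. So $K$ acts on every ball through a group of order at most $m$, and $\#K\leq m$.
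\end{proof}

\section{Polynomial growth}

It remains to bound the classes. In this section we do so by algebraic geometry, starting with a criterion which applies to any $\Gamma$.

\begin{lemma}\label{alg}
Suppose that there is a class function $a$ which is a coefficient of a finite dimensional real representation of $\Gamma$, and such that $\{g:a(g)=a(1)\}$ is finite. Then $\Gamma$ has bounded classes.
\end{lemma}

\begin{proof}
Let $H$ be the real Zariski closure of the image of $\Gamma$ in the representation. We denote elements of $\Gamma$ and their images by the same letters. Let $\mathcal I$ be the algebra of polynomial functions on $H$ which induce class functions on $\Gamma$. Write $z\equiv z'$ if $b(z)=b(z')$ for all $b\in\mathcal I$. By the Hilbert basis theorem, finitely many $b$ suffice to define this relation. So its equivalence classes are the fibers of a polynomial map, and their numbers of connected components are bounded by a constant $c$, see \cite[Section 9.3]{bcr}.

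If $b\in\mathcal I$ and $C$ is a class, then $z\to\sum_{y\in C}b(y^{-1}z)$ belongs to $\mathcal I$, by Proposition \ref{schur}. As $\mathcal I$ is an algebra which separates the points of $H/\!\equiv$, we deduce the following.

\smallskip
$(*)$ If $z\equiv z'$, the families $(y^{-1}z)_{y\in C}$ and $(y^{-1}z')_{y\in C}$ have the same image in $H/\!\equiv$.
\smallskip

Let $\Phi=\{t\in H:t\equiv1\}$. Take $z=t\in\Phi$ and $z'=1$ in $(*)$. Since $C^{-1}$ is a class, we get $y^{-1}t\equiv y^{-1}$ for all $y\in C$, and so for all $y\in\Gamma$. By Zariski density, $zt\equiv z$ for all $z\in H$. Thus $\Phi$ is the closed subgroup formed by the right translations which fix $\mathcal I$ pointwise.

Now let $x\in C$ and $z\equiv x$. By $(*)$ there is $y\in C$ with $y^{-1}z\equiv1$. So the fiber through $x$ is $C\Phi$. It is a finite union of closed cosets of $\Phi$, and there are at most $c$ of these. Finally, if $y,y'\in C$ lie in the same coset, then $a(y^{-1}y')=a(1)$. Therefore $\#C\leq c\cdot\#\{g:a(g)=a(1)\}$.
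\end{proof}

\begin{theorem}\label{poly}
Groups of polynomial growth have bounded classes.
\end{theorem}

\begin{proof}
Let $\Pi f(x)=\frac{1}{\#S}\sum_{s\in S}f(xs)$. Let $V_{j,d}$ be the space of real functions satisfying $(1-\Pi)^jf=0$ and $f(x)=O(|x|^d)$. The space $V_{1,d}$ is finite dimensional by \cite{kle}, and by induction on $j$ so is $V_{j,d}$. It is invariant under left translations, so it consists of coefficients of a finite dimensional representation.

The operator $E$ commutes with $\Pi$, as in Step 3 of Theorem \ref{sep}, and it averages over subsets of spheres. So $E$ preserves $V_{j,d}$, and if $f\to+\infty$ then $Ef\to+\infty$. By Lemma \ref{alg}, it is enough to find one function $f\to+\infty$ in some $V_{j,d}$.

By Gromov's theorem \cite{gr1}, $\Gamma$ has a torsion-free nilpotent normal subgroup $N$ of finite index. Take exponential coordinates $x_i$ on the Malcev completion of $N$, adapted to the lower central series, with weights $w_i$. Then $|n|$ is comparable at infinity to $\sum_i|x_i(n)|^{1/w_i}$, see \cite{gui}. Also, a right translation changes a polynomial by one of smaller weighted degree.

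Let $\mathcal Q_d$ be the space of functions $F$ on $\Gamma$ such that $n\to F(nt)$ is a polynomial on $N$ of weighted degree at most $d$, for every $t\in\Gamma$. It is finite dimensional and invariant under $\Pi$, and its elements are $O(|x|^d)$. Let $d$ be a common multiple of the numbers $2w_i$. Define $F\in\mathcal Q_d$ by $F(nt)=\sum_ix_i(n)^{d/w_i}$, for $t$ in a fixed transversal of $N$. Then $F(x)$ is comparable at infinity to $|x|^d$, and $\Pi F-F\in\mathcal Q_{d-1}$.

Let $f$ be the component of $F$ in the generalized eigenspace of $\Pi$ on $\mathcal Q_d$ for the eigenvalue $1$. Then $f\in V_{j,d}$ for some $j$, and $f-F\in\mathcal Q_{d-1}$. Hence $f\to+\infty$.
\end{proof}

\section{Signatures}

In this section the spaces are locally compact, second countable and Hausdorff, and cohomology is sheaf cohomology \cite{bre}. We fix $n=4l+1\geq5$.

By a {\em generalized manifold} we mean a finite dimensional rational homology manifold. We will use the following standard facts \cite[II.17, V.9, V.16]{bre}. Such a space $\Omega$ is cohomologically locally connected, and in particular locally connected. With coefficients in a local system of finite rank, the restriction of cohomology from an open set to a compact subset has finite rank. If $\Omega$ is connected and of dimension $n$, it is orientable exactly when $H^n_c(\Omega;\mathbb Q)\neq0$. In this case $H^n_c(\Omega;\mathbb Q)\simeq\mathbb Q$, Poincar\'e duality holds on the open subsets of $\Omega$, and $H^n_c$ vanishes on its proper closed subsets.

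The following construction is due to Gromov \cite{gr2}.

\begin{lemma}\label{test}
There are a closed oriented $4l$-manifold $\Sigma$, an open embedding $\Sigma\times\mathbb R\subset\mathbb R^n$, and a local system $\mathcal E$ on $\Sigma$ with a nondegenerate Hermitian form, such that the intersection form on $H^{2l}(\Sigma;\mathcal E)$ has nonzero signature.
\end{lemma}

\begin{proof}
Let $\Sigma_0$ be a surface of genus $2$. A Fuchsian representation in $SL_2(\mathbb R)$ gives a flat symplectic plane bundle $\mathcal E_0$ on it, with Euler number $\pm1$. We have $H^0=H^2=0$, and $H^1(\Sigma_0;\mathcal E_0)$ has signature $\pm4$ by Meyer's formula \cite{mey}. Take $\Sigma=\Sigma_0^{2l}$, with the complexified external tensor power of $\mathcal E_0$. The embedding is obtained by iterating $\Sigma_0\times\mathbb R\subset\mathbb R^3$.
\end{proof}

Let $W$ be a space with a fixed isomorphism $\int:H^n_c(W;\mathbb Q)\to\mathbb Q$. We extend $\int$ to complex coefficients, and to the open subsets of $W$. Let $\mathcal L$ be a sheaf of complex vector spaces on $W$, with a Hermitian pairing into the constant sheaf $\mathbb C$. If $\mathcal E'$ is a local system with a nondegenerate Hermitian form on an open set $N$, we get sesquilinear cup products $x\cdot x'$ from the cohomology of $\mathcal L\otimes\mathcal E'$ to that of $\mathbb C$.

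\begin{definition}
The sheaf $\mathcal L$ is admissible if, for all such $N$ and $\mathcal E'$, and with coefficients in $\mathcal L\otimes\mathcal E'$:
\begin{enumerate}
\item A class $y\in H_c^{2l+1}(N)$ with $\int y\cdot x=0$ for all $x\in H^{2l}(N)$ is zero.
\item For compact $Z\subset N$, the restriction $H^{2l}(N)\to H^{2l}(Z)$ has finite rank.
\end{enumerate}
\end{definition}

Orthogonal summands of admissible sheaves are admissible. So is the constant sheaf on a connected oriented generalized $n$-manifold.

Let $\mathcal L$ be admissible, and let $f:W^+\to S^n=(\mathbb R^n)^+$ be a pointed map between the one-point compactifications. We put $\deg f=\int f^*[S^n]$. For an interval $J$ we put $N_J=f^{-1}(\Sigma\times J)$, and use on it the coefficients $\mathcal L\otimes f^*\mathcal E$. The projection $N_J\to J$ is proper. For open $J$, let $\theta\in H^1_c(N_J)$ be the pullback of the generator of $H^1_c(J)$, and consider the Hermitian form
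$$Q_J(x,x')=\int\theta\cup(x\cdot x'),\qquad x,x'\in H^{2l}(N_J).$$

Write $J=(a,b)$ and take $a'\in J$. The set $Z=N_{\{a'\}}$ is compact, and is closed in $N_{[a',b)}$. The connecting map $\partial:H^*(Z)\to H_c^{*+1}(N_{(a',b)})$ satisfies $\partial(x|_Z)=\theta\cup x$, with a suitable sign convention. So
\begin{equation}\label{level}
Q_J(x,x')=\int\partial\big((x\cdot x')|_Z\big).
\end{equation}
By condition (2), the form $Q_J$ has finite rank. Let $\sigma(\mathcal L,f)$ be its signature.

\begin{proposition}\label{lin}
The number $\sigma(\mathcal L,f)$ does not depend on $J$. There is $c(\mathcal L)\in\mathbb Q$ such that $\sigma(\mathcal L,f)=c(\mathcal L)\deg f$ for all $f$.
\end{proposition}

\begin{proof}
{\bf Step 1.} Independence of $J$.

It is enough to move one endpoint, say from $J=(a,b)$ to $J'=(a,b')$ with $b'<b$. The restriction $H^{2l}(N_J)\to H^{2l}(N_{J'})$ preserves the forms. Let $I$ be its image. We show that $I^\perp$ is isotropic. Then, modulo the radical, $I$ contains its own orthogonal, and so has the same signature as the whole space.

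Let $x\in I^\perp$. By condition (1), the class $\theta\cup x$ vanishes in $H_c^{2l+1}(N_J)$. This group is the direct limit of the groups $H_c^{2l+1}(N_{(a',b)})$, as $a'$ decreases to $a$. So $\partial(x|_Z)=0$ in one of them, where $Z=N_{\{a'\}}$ and $a'<b'$. By exactness, $x|_Z$ is the restriction of a class $\hat x\in H^{2l}_c(N_{[a',b)})$. Now \eqref{level} and exactness give
$$Q_{J'}(x,x)=\int\partial\big((\hat x\cdot\hat x)|_Z\big)=0.$$

{\bf Step 2.} Invariance under pointed homotopy.

It is enough to compare two uniformly close maps $f,f'$. Choose a continuous function $\rho:S^n\to[0,1]$, equal to $0$ near $\Sigma\times[-2,-1]$ and to $1$ near $\Sigma\times[1,2]$. Let $f''(y)$ be the point with parameter $\rho(f(y))$ on the short geodesic from $f(y)$ to $f'(y)$. If $f,f'$ are close enough, then $f''$ and $f$ have the same preimage of $\Sigma\times(-2,-1)$, and agree on it. The same holds for $f''$ and $f'$ over $\Sigma\times(1,2)$. By Step 1, the three signatures are equal.

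{\bf Step 3.} If $\phi_d:S^n\to S^n$ is pointed and of degree $d$, then $\sigma(\mathcal L,\phi_df)=d\sigma(\mathcal L,f)$.

Take disjoint open balls in $\mathbb R^n$, and homeomorphisms $\psi_i$ from these balls onto $\mathbb R^n$. Extend each $\psi_i$ by $\infty$, and let $\psi$ be the map obtained by combining them. The set $N_J$ for $\psi f$ is the disjoint union of those for the maps $\psi_if$, so the signatures add. Each $\psi_i$ has degree $\pm1$. Two balls of opposite signs give a null-homotopic $\psi$, so Step 2 gives the claim for $d=-1$. The general case follows by using $|d|$ balls of the same sign.

{\bf Step 4.} Conclusion.

Since $n$ is odd, Serre's finiteness theorem shows that the mapping telescope of $\phi_2,\phi_3,\ldots$ is a $K(\mathbb Q,n)$. The pointed homotopy classes of maps from the compact space $W^+$ to it are classified by $H^n_c(W;\mathbb Q)$. Any such map or homotopy lands in a finite part of the telescope. So every class has a nonzero multiple of the form $f^*[S^n]$, and two maps of the same degree become homotopic after composition with some $\phi_d$, $d\geq1$. By Steps 2 and 3, a relation $p\deg f=p'\deg f'$ with integer coefficients implies $p\sigma(\mathcal L,f)=p'\sigma(\mathcal L,f')$. This gives the result.
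\end{proof}

For a connected oriented generalized $n$-manifold $\Omega$, we write $c(\Omega)=c(\mathbb C)$. This number is unchanged if $\Omega$ is replaced by a nonempty connected open subset, since a pointed map defined there extends by $\infty$. Taking $f=id$ in Lemma \ref{test} gives $c(\mathbb R^n)\neq0$. Hence $c(\Omega)\neq0$ as soon as $\Omega$ contains a Euclidean open set.

\begin{theorem}\label{fin}
Let $\Omega$ be a connected oriented generalized $n$-manifold with $c(\Omega)\neq0$. Let $\pi:\Omega\to Y$ be a proper surjection with totally disconnected fibers, and put $\mathcal F=\pi_*\mathbb C$. Assume the following:
\begin{enumerate}
\item There are probability measures $\mu_y$, with support $\pi^{-1}(y)$, such that integration along the fibers defines a sheaf morphism $\tau:\mathcal F\to\mathbb C$.
\item For the pairing $\tau(f\bar f')$, the sheaf $\mathcal F$ is an increasing union of orthogonal summands $\mathcal L_k$, each having stalks of bounded finite dimension.
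\end{enumerate}
Then, over some nonempty open subset of $Y$, the fibers are finite and of bounded cardinality.
\end{theorem}

\begin{proof}
The fibers have no higher cohomology. So, by proper base change, the cohomology of $\mathcal F$ over a locally closed set is the cohomology of its preimage. This holds with or without compact supports, and after twisting by a local system.

{\bf Step 1.} We choose the open set.

We have $H^n_c(Y;\pi_*\mathbb Q)\neq0$, so $Y$ has rational cohomological dimension at least $n$. By \cite[II.16]{bre} there is an open set $W$ with $H^n_c(W;\mathbb Q)\neq0$. We can take $W$ connected, since $Y$ is a quotient of a locally connected space.

Let $\Omega_i$ be the components of $\pi^{-1}(W)$. The function $\tau(1_{\Omega_i})$ on $W$ is locally constant and not zero, so it is a constant $w_i>0$. Hence each $\Omega_i$ maps onto $W$, and by properness there are finitely many of them. The morphism $\tau_i=\tau(1_{\Omega_i}\,\cdot\,)$ satisfies $\tau_i\pi^*=w_i$. So $\pi^*:H^n_c(W)\to H^n_c(\Omega_i)$ is injective, and therefore bijective.

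Fix an isomorphism $\int_W:H^n_c(W;\mathbb Q)\to\mathbb Q$, and write $\int_{\Omega_i}\pi^*=\lambda_i\int_W$. Then $\int_W\tau_i=(w_i/\lambda_i)\int_{\Omega_i}$. Thus the cup product pairings for $\mathcal F$ are those of the $\Omega_i$, multiplied by the numbers $w_i/\lambda_i$. It follows that $\mathcal F$ is admissible on $W$, and that
$$c(\mathcal F)=c(\Omega)\sum_i|\lambda_i|\neq0.$$
The sheaves $\mathcal L_k$ are admissible too, and so is the summand $\mathbb C$ split off by $\tau$.

{\bf Step 2.} We have $c(\mathcal L_k)=c(\mathcal F)$ for large $k$.

Fix $f$ of nonzero degree, and $Z\subset N_J$ as in \eqref{level}. Since $Z$ is compact, $H^{2l}(Z;\mathcal F\otimes f^*\mathcal E)$ is the union of the summands corresponding to the $\mathcal L_k$. The image of $H^{2l}(N_J;\mathcal F\otimes f^*\mathcal E)$ in it is finite dimensional, so lies in one of them. For large $k$, the classes with coefficients in $\mathcal L_k^\perp\otimes f^*\mathcal E$ therefore vanish on $Z$. By \eqref{level}, they do not contribute to the signature.

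{\bf Step 3.} We have $c(\mathcal L_k)=r_kc(\mathbb C)$, where $r_k$ is the largest dimension of a stalk of $\mathcal L_k$ over $W$.

Take an orthonormal basis of such a stalk. The scalar products of local sections are locally constant, so this basis extends to orthonormal sections over a neighborhood $W'\subset W$. By maximality of $r_k$, we have $\mathcal L_k\simeq\mathbb C^{r_k}$ isometrically over $W'$.

The preimage of $W-W'$ meets each $\Omega_i$ in a proper closed subset, so its $H^n_c$ vanishes. By using $\tau$ we get $H^n_c(W-W')=0$, and so $H^n_c(W')\to H^n_c(W)$ is onto. As in Step 4 of Proposition \ref{lin}, there is then a map $f$ of nonzero degree which equals $\infty$ outside $W'$. For this map $N_J\subset W'$, hence $\sigma(\mathcal L_k,f)=r_k\sigma(\mathbb C,f)$.

Putting the three steps together, $r_kc(\mathbb C)=c(\mathcal F)\neq0$ for all large $k$. So $r_k$ is eventually constant, and the stalks of $\mathcal F$ over $W$ have bounded dimension. These stalks are the spaces of locally constant functions on the fibers, and the result follows.
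\end{proof}

\section{Hyperbolic groups}

Let $\Gamma$ be a non-elementary hyperbolic group, with compactification $\overline{\Gamma}=\Gamma\cup\partial\Gamma$, on which we fix a metric. Let $\mathcal G=\sum_{j\geq0}(1_S/\#S)^{*j}$ be the Green function of the simple random walk, and put
$$\|g\|=-\log\frac{\mathcal G(g)}{\mathcal G(1)},\qquad(x|y)=\frac{1}{2}\big(\|x\|+\|y\|-\|x^{-1}y\|\big).$$
By Proposition \ref{schur}, $\|\cdot\|$ is a class function. The Green metric $\|x^{-1}y\|$ is hyperbolic and quasi-isometric to the word metric \cite{bhm}, and the Martin compactification is $\overline{\Gamma}$ \cite{anc}. We will use these results in the following form:
\begin{enumerate}
\item[(G1)] For $q\in\Gamma$, the function $(q|\cdot)$ extends continuously to $\overline{\Gamma}$.
\item[(G2)] The distance in $\overline{\Gamma}$ between $q$ and $z$ tends uniformly to $0$ as $(q|z)\to\infty$. Conversely, if $x,y\to\xi\in\partial\Gamma$, then $(x|y)\to\infty$ and $(x|\xi)\to\infty$.
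\end{enumerate}

For $x\in\Gamma$, let $\pi(x)=\mu_x$ be the uniform probability measure on $[x]$.

\begin{proposition}\label{bdry}
The map $\pi$ extends continuously to $\overline{\Gamma}$, with values in the probability measures on $\overline{\Gamma}$. For $\xi\in\partial\Gamma$, the support of $\mu_\xi=\pi(\xi)$ is the fiber of $\pi$ through $\xi$, and is a totally disconnected subset of $\partial\Gamma$.
\end{proposition}

\begin{proof}
Given $x,x'\in\Gamma$, join $y\in[x]$ to $y'\in[x']$ when $y^{-1}y'\in[x^{-1}x']$. By Proposition \ref{schur}, this bipartite graph has constant valency on each side. So a uniformly chosen edge is a coupling of $\mu_x$ and $\mu_{x'}$. Every edge satisfies $(y|y')=(x|x')$. By (G2), $\pi$ extends continuously.

Since the classes lie in spheres, $\mu_\xi$ is carried by $\partial\Gamma$, and the fiber through $\xi$ lies in $\partial\Gamma$. For any metric $d$ on the space of measures, the continuous function $z\to\int d(\pi(z'),\pi(z))\,d\mu_z(z')$ vanishes on $\Gamma$, hence everywhere. So $\mu_z$ is carried by the fiber through $z$.

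For $q\in\Gamma$, $z\in\overline{\Gamma}$ and a continuous function $\varphi$, we have
\begin{equation}\label{dist}
\int\varphi\big((q|z')\big)\,d\mu_z(z')=\frac{1}{\#[q]}\sum_{q'\in[q]}\varphi\big((q'|z)\big).
\end{equation}
Indeed, for $z\in\Gamma$ both sides are the average of $\varphi((q'|z'))$ over $[q]\times[z]$, by Proposition \ref{schur}. The general case follows from (G1).

By \eqref{dist}, the set $\{z':(q|z')=(q|\xi)\}$ has positive measure for $\mu_\xi$. When $q\to\xi$ these sets shrink to $\xi$, by (G2). So $\xi$ is in the support of $\mu_\xi$, and the support is the whole fiber.

Also by \eqref{dist}, the values $(q'|z)$, $q'\in[q]$, counted with multiplicity, depend only on $\pi(z)$. So each function $(q|\cdot)$ takes finitely many values on each fiber. These continuous functions separate the points of $\partial\Gamma$, so the fibers are totally disconnected.
\end{proof}

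We put $Y=\pi(\partial\Gamma)$ and $\overline Y=\pi(\overline{\Gamma})$.

\begin{proposition}\label{sheaf}
The map $\pi:\partial\Gamma\to Y$ satisfies assumptions {\rm(1)} and {\rm(2)} of Theorem \ref{fin}.
\end{proposition}

\begin{proof}
We work with the sheaf $\pi_*\mathbb C$ on $\overline Y$, whose restriction to $Y$ is $\mathcal F$. A section over an open set $V$ is a locally constant function $f$ on $\pi^{-1}(V)$. It is determined by its restriction to $\Gamma\cap\pi^{-1}(V)$, which is a union of classes. So $P_kf$ is defined on this latter set. We claim that it extends to a section. This has to be checked near the fiber $F$ through a given point $\xi\in\pi^{-1}(V)\cap\partial\Gamma$.

Choose $\varepsilon>0$ such that $f$ is defined and constant on the $\varepsilon$-ball around each point of $F$. By (G2), we can find $q\in\Gamma$ and $\vartheta<(q|\xi)$ such that all the sets
$$O_{q'}=\{z\in\overline{\Gamma}:(q'|z)>\vartheta\},\qquad q'\in[q],$$
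have diameter less than $\varepsilon$. We can arrange that $\vartheta$ is none of the numbers $(q'|\xi)$. By \eqref{dist}, on the preimage of a small neighborhood $V'$ of $\pi(\xi)$, no function $(q'|\cdot)$ takes the value $\vartheta$, and each point lies in the same number $\nu\geq1$ of sets $O_{q'}$. So, for $g\in l^2([q])$, the function
$$Jg=\frac{1}{\nu}\sum_{q'\in[q]}g(q')1_{O_{q'}}$$
is a section over $V'$.

Let $g(q')$ be the value of $f$ on $O_{q'}$ if this set meets $F$, and $0$ otherwise. Then $f=Jg$ on $F$, hence over a neighborhood of $\pi(\xi)$. On each class over $V'$, the operator $J$ is a multiple of an operator as in Proposition \ref{proj} (3), with $U$ a ball for $\|\cdot\|$. So $P_kf=JP_kg$ near $F$, which proves the claim.

Thus each $P_k$ is a sheaf endomorphism. The first one, $P_1=E$, is integration against the measures $\mu_z$, and this gives (1). The $P_k$ are increasing self-adjoint idempotents, since this holds on each class. Their ranges $\mathcal L_k$ exhaust the sheaf, because $P_kg=g$ for large $k$. Finally, orthonormal germs of $\mathcal L_k$ at $\pi(\xi)$ remain orthonormal on all nearby classes. So the dimension of the stalks is bounded by Proposition \ref{proj} (2).
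\end{proof}

The boundary of a hyperbolic manifold group need not be a manifold. The next lemma shows that Theorem \ref{fin} applies nevertheless.

\begin{lemma}\label{index}
Assume that $\Gamma=\pi_1(M)$, with $M$ a closed aspherical $m$-manifold. Choose $j\geq1$ such that $n=m-1+j$ is of the form $4l+1\geq5$. Then $\Omega=\partial\Gamma\times\mathbb R^j$ is a connected orientable generalized $n$-manifold, and $c(\Omega)\neq0$.
\end{lemma}

\begin{proof}
As $\Gamma$ is non-elementary, $m\geq2$. By \cite{bme} and \cite[Theorem 2.8]{bes}, $\partial\Gamma$ is a generalized $(m-1)$-manifold with the cohomology of a sphere. This gives the first assertion.

By \cite{bme} and the boundary swapping theorem \cite{bes}, \cite{gmo}, the space $\overline M=\widetilde M\cup\partial\Gamma$ is a compact finite dimensional absolute retract, in which $\partial\Gamma$ is a $Z$-set. In particular, the local homology of $\overline M$ vanishes at the points of $\partial\Gamma$. Attach an external collar:
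$$T=\overline M\cup_{\partial\Gamma}\big(\partial\Gamma\times[0,\infty)\big).$$
The local homology of the collar also vanishes along $\partial\Gamma$. By Mayer--Vietoris, the local homology of $T$ at $\xi\in\partial\Gamma$ is that of $\partial\Gamma$, shifted by one. So $T$ is a connected generalized $m$-manifold. It is orientable, since the collar has $H^*_c=0$, and so $H^m_c(T)=H^m_c(\widetilde M)\neq0$.

Now $T\times\mathbb R^{j-1}$ contains both a Euclidean open set and an open copy of $\Omega$. Hence $c(\Omega)=c(T\times\mathbb R^{j-1})\neq0$.
\end{proof}

\begin{theorem}\label{hyp}
If $\Gamma$ is hyperbolic and is the fundamental group of a closed aspherical manifold, then $\Gamma$ has bounded classes.
\end{theorem}

\begin{proof}
The elementary case is covered by Theorem \ref{poly}. Otherwise, the last three results allow us to apply Theorem \ref{fin} to $\pi\times id:\partial\Gamma\times\mathbb R^j\to Y\times\mathbb R^j$. We obtain a nonempty open set $O\subset\partial\Gamma$ and a number $N$ such that the fibers of $\pi$ through $O$ have at most $N$ points.

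Let $(x_t)$ be a geodesic ray in $X$ from $1$ to $\xi\in O$, and let $y\in[x_s]$. By Proposition \ref{schur}, for each $t>s$ there is $y_t\in[x_t]$ at distance $t-s$ from $y$. So $y$ lies on a geodesic from $1$ to $y_t$. Passing to a subsequence, $y$ lies on a ray from $1$ to a point $\eta$ with $\pi(\eta)=\lim\pi(x_t)=\pi(\xi)$. Rays with the same origin and endpoint are uniformly close, so each $\eta$ accounts for at most $b$ elements $y$, for a constant $b$. Therefore $\#[x_s]\leq Nb$.

The action of $\Gamma$ on $\partial\Gamma$ is minimal, so finitely many translates $g_iO$ cover $\partial\Gamma$. Every $x\in\Gamma$ is uniformly close to a ray issued from $1$. If this ray ends in $g_iO$, then its translate by $g_i^{-1}$ is uniformly close to a ray from $1$ to a point of $O$. Thus $x=g_ix_sh$, with $x_s$ as above and $|h|$ bounded. We conclude by Proposition \ref{schur} (2).
\end{proof}

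\section{Spectral measures}

For $k\in K$, let $X^k$ be the subgraph of $X$ induced on the vertices fixed by $k$. Its Kesten measure $\kappa_k$ is the spectral measure of its adjacency operator at the vertex $1$. The $r$-th moment of $\kappa_k$ counts the loops of length $r$ at $1$ in $X^k$.

We can now complete the proof of Theorem A.

\begin{theorem}\label{main}
Let $\Gamma$ be the fundamental group of a closed aspherical manifold, and assume that $\Gamma$ is hyperbolic or has polynomial growth. For every finite generating set, $K$ is finite and $C(G^+(\widehat{\Gamma}))=C(K)\rtimes\Gamma$. The main character $\chi=\sum_su_{ss}$ satisfies
$$law(\chi)=\frac{1}{\#K}\sum_{k\in K}\kappa_k.$$
\end{theorem}

\begin{proof}
The group $\Gamma$ is torsion-free, since it has a finite dimensional classifying space. So the first assertion follows from Theorems \ref{poly}, \ref{hyp} and \ref{crit}.

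From $\Delta(u_{hg})=\sum_au_{ha}\otimes u_{ag}$ we obtain
$$\Delta(e_{hg})=\sum_ae_{ha}\otimes e_{ag},\qquad\Delta(\hat g)=\sum_a\hat a\otimes e_{ag}\hat g.$$
These formulae show that the state $f\hat g\to\delta_{g1}\int_Kf$ is invariant, so it is the Haar state. The product $u_{s_1s_1}\ldots u_{s_rs_r}$ equals $f\hat g$, where $g=s_1\ldots s_r$ and $f$ is the indicator function of the elements of $K$ which fix $s_1,s_1s_2,\ldots,s_1\ldots s_r$. Summing over $s_1,\ldots,s_r$, the $r$-th moment of $\chi$ is the average over $k\in K$ of the number of loops of length $r$ at $1$ in $X^k$.
\end{proof}

In particular, we have an exact sequence $1\to\widehat{\Gamma}\to G^+(\widehat{\Gamma})\to K\to1$. For nilpotent groups the answer no longer involves the Cayley graph.

\begin{proposition}
If $\Gamma$ is torsion-free and nilpotent, then $G^+(\widehat{\Gamma})=\widehat{\Gamma}\rtimes Aut(\Gamma,S)$, where $Aut(\Gamma,S)$ is the group of automorphisms of $\Gamma$ which preserve $S$.
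\end{proposition}

\begin{proof}
Theorems \ref{poly} and \ref{crit} apply. By \cite{mmv}, every automorphism of $X$ is affine, so $K=Aut(\Gamma,S)$. Then $k^g=k$ for all $k,g$, so $C(G)=C(K)\otimes C^*(\Gamma)$. The above formulae for $\Delta$ are those of the semidirect product.
\end{proof}

For $\Gamma=\mathbb Z$ and $S=\{\pm1\}$ we recover $G^+(\mathbb T)=O_2$, with $law(\chi)$ being the average of the arcsine law and of the Dirac mass at $0$.

\section{Concluding remarks}

The word length plays no special role in Theorem A. Suppose that a compact quantum group coacts faithfully on $\mathbb C\Gamma$, preserves the trace, and contains $\widehat{\Gamma}$ acting by comultiplication. Then it has classes as in section 1, and it is a subgroup of $G^+(\widehat{\Gamma})$ for any generating set which is a union of these classes. So it is a finite extension of $\widehat{\Gamma}$ whenever Theorem A applies.

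The manifold assumption cannot be dropped in the hyperbolic case, as shown by the free groups \cite{bs1}. Torsion is an obstruction as well. If an infinite group $\Gamma$ has a finite subgroup $F\neq\{1\}$, take $S$ such that $S\cup\{1\}$ is invariant under left and right multiplication by $F$. Then every permutation which preserves each coset $gF$ is an automorphism of $X$, and $K$ is infinite. By Theorem \ref{poly}, this also shows that Theorem B fails in the presence of torsion.

We have not proved Theorem A for all closed aspherical manifolds, although we expect it to hold. Theorem B reduces this to bounding the classes. The first cases left open are the polycyclic groups of exponential growth, and the uniform lattices in semisimple Lie groups of higher rank.

\end{document}
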